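# Perfect plasticity with thermal softening and damage: energy-conserving solutions and the vanishing-viscosity limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Kelvin–Voigt solid that undergoes damage and perfectly plastic flow, and whose yield surface depends on the temperature and on the damage variable. The plastic work is a measure and acts as a heat source. We prove the global existence of solutions, in every dimension and for large data, without hardening, plastic viscosity, or mollification of the temperature. The solutions satisfy the flow rule, the heat equation and the total energy balance with no defect term. The result holds on Lipschitz domains, with or without inertia. In the periodic dynamic case it also covers melting, that is, an elastic domain that collapses to a point. We further show that viscoplastic solutions converge to such solutions as the plastic viscosity, and possibly the inertia, vanish. Finally, this stability is lost if the Kelvin–Voigt viscosity vanishes too: an arbitrarily small amount of heat can then cause macroscopic plastic flow below the yield stress.

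## 1. Introduction

A metal that flows plastically turns most of the plastic work into heat, and heat lowers its yield stress. This feedback, called *thermal softening*, drives the formation of shear bands. Damage weakens the material in a similar way. In perfect plasticity nothing in the flow rule gives a band a positive width. The plastic strain rate is a measure, so is the heat it releases, and the yield stress must be evaluated on the very set where this measure concentrates.

Existence results for thermoplasticity have mostly avoided this situation.

- Krejčí and Sprekels [15] work in one space dimension.
- Bartels and Roubíček treat a temperature-dependent yield stress with a rate-dependent flow rule [3], and a rate-independent flow rule with hardening [4].
- Roubíček [21] treats quasistatic perfect plasticity in a heat-conducting Kelvin–Voigt solid with a fixed yield surface.
- Davoli, Roubíček and Stefanelli [8] include inertia and damage, in the isothermal case.

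Our starting point is the work of Rossi [18]. There the yield surface depends on both damage and temperature, but the flow rule is viscous, and the limit of vanishing viscosity and inertia is left open. In [19] she derives perfect plasticity in a slow-loading limit. For this she has to remove the dependence of the yield surface on the temperature, and the limiting temperature is constant in space.

Closest in subject to this paper is the recent preprint of Owczarek [17], on dynamic Prandtl–Reuss thermoplasticity with a yield set that degenerates at a critical temperature. We do not use it, and we have not compared its solution concept with ours.

Here we solve the perfectly plastic problem with a general temperature- and damage-dependent yield surface, and we identify the heat source exactly.

### 1.1. The thermoviscoelastic, perfectly plastic damage system

Let $u$ be the displacement, $w$ the imposed displacement, and $Eu=e+p$ the splitting of the linearized strain into an elastic and a trace-free plastic part. We use the relative velocity $v=\dot u-\dot w$ and the imposed strain rate $\Lambda=E\dot w$. The system, posed in $Q=\Omega\times(0,T)$, is

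$$Ev+\Lambda=\dot e+\dot p,\tag{1.1a}$$

$$\rho\dot v-\operatorname{div}\sigma=\rho f,\qquad \sigma=\mathbb D(z)\dot e+\mathbb C(z)e-\theta B(z),\tag{1.1b}$$

$$\partial_{\dot p}H(z,\theta,\dot p)+\varepsilon\dot p\ni\sigma_D,\tag{1.1c}$$

$$\partial R(\dot z)+\dot z-\Delta z+W'(z)\ni-\tfrac12\mathbb C'(z)e:e+\beta\theta,\tag{1.1d}$$

$$\begin{aligned}\dot\theta-\operatorname{div}(\kappa(\theta)\nabla\theta)={}&G-\theta B(z):\dot e+\mathbb D(z)\dot e:\dot e\\&+(1+\beta\theta)|\dot z|+|\dot z|^2+H(z,\theta,\dot p)+\varepsilon|\dot p|^2 .\end{aligned}\tag{1.1e}$$

Here $z\in[0,1]$ is the damage variable, $\theta$ is the temperature, and $f$ is the force per unit mass minus $\ddot w$. The function $H(z,\theta,\cdot)$ is the support function of the elastic domain $K(z,\theta)$. Moreover $R(\dot z)=|\dot z|$ if $\dot z\le0$, and $R(\dot z)=+\infty$ otherwise. We impose either periodicity, or $v=0$ and homogeneous Neumann conditions for $z$ and $\theta$.

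For $\varepsilon=\beta=1$ this is the system of [18], except that we use the ordinary Laplacian and a potential $W$ that is regular at $0$. We are interested in $\varepsilon=0$. The yield condition acts on the *total* stress, so the viscosity $\mathbb D$ gives no bound on $\dot p$ beyond $L^1$.

### 1.2. Analytical challenges and the solution concept

**(1)** The term $H(z,\theta,\dot p)$ combines a measure with functions that are discontinuous in space and time, so Reshetnyak's theorem does not apply. Crismale and Orlando proved static lower semicontinuity results for coefficients in $W^{1,d}$ [6], and for the von Mises potential with strongly convergent elastic strains [7]. Neither covers our situation, and we prove what we need in Section 5.

**(2)** In the heat equation the dissipation must converge, and semicontinuity is not enough. As in [20, 18], we obtain convergence from an energy balance. This requires a chain rule, although $v$ is not an admissible test function in (1.1b).

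**(3)** Where $K$ collapses, $\dot p$ need not even be a measure. We work with a weighted plastic rate, and obtain the chain rule from the commutator lemma of DiPerna and Lions [9].

Following [18], we call the resulting solutions *weak energy solutions*.

### 1.3. Our results

**Theorem 2.2** gives the existence of weak energy solutions, in particular for $\varepsilon=0$. **Theorem 2.3** shows that they are stable when $\varepsilon$, $\rho$ and $G$ vary. This includes the limits $\varepsilon\downarrow0$ and $\rho\downarrow0$, at unrelated rates. **Theorem 2.4** shows that the stability fails, even for very mild softening, if $\mathbb D$ also tends to zero.

We do not address uniqueness, mixed boundary conditions, or melting at a boundary. Theorem 2.4 does not rule out existence for $\mathbb D=0$.

**Plan of the paper.** Section 2 contains the assumptions and the statements. Section 3 introduces a time discretization, and Section 4 derives the a priori estimates. Section 5 proves lower semicontinuity and the chain-rule inequalities. The theorems are proved in Sections 6 and 7.

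**Notation.** Throughout, $d\ge2$, $d'=d/(d-1)$ and $Q_t=\Omega\times(0,t)$. We write $\mathbb M_{\rm sym}$ and $\mathbb M_D$ for the symmetric and the symmetric trace-free matrices, $A_D$ for the deviatoric part of $A$, and $\odot$ for the symmetrized tensor product. The norm of $L^m(\Omega)$ is $\|\cdot\|_m$. Target spaces are omitted. For the space $BD$ we refer to [23].

## 2. Setup and main results

### 2.1. Setup

*The elastic domain.* We describe the state by $\alpha=(z,\log(1+\theta))\in\mathbb R^2$ and assume
$$K(z,\theta)=r(\alpha)K_0(\alpha).$$
Here $r:\mathbb R^2\to[0,1]$ is Lipschitz. The sets $K_0(\alpha)\subset\mathbb M_D$ are compact and convex, depend continuously on $\alpha\in\mathbb R^2$, and lie between two fixed balls of $\mathbb M_D$ centered at $0$. For $A\in\mathbb M_{\rm sym}$ we set
$$H_0(\alpha,A)=\max_{S\in K_0(\alpha)}S:A,\qquad H(\alpha,A)=r(\alpha)H_0(\alpha,A).$$
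Thus $c|A_D|\le H_0(\alpha,A)\le C|A_D|$. No monotonicity in $z$ or $\theta$ is required.

*The reference configuration.* We consider two settings.

- **(B)** $\Omega$ is a bounded connected Lipschitz domain, $V=H^1_0(\Omega)$, $\rho\ge0$ and $r\equiv1$. Velocities and strain rates are extended by zero, and $Ev$ is computed in $\mathbb R^d$. Thus $\dot p$ includes the slip on $\partial\Omega$, as usual in perfect plasticity.
- **(P)** $\Omega$ is a flat torus, $V=H^1(\Omega)$ and $\rho>0$. The factor $r$ may vanish, for instance above a melting temperature.

*The material functions.* The tensors $\mathbb C\in C^1([0,1])$ and $\mathbb D\in C^0([0,1])$ are symmetric and positive definite. The map $z\mapsto\mathbb C(z)A:A$ is convex for every $A$, and $\mathbb C'(0)=0$. Further, $B\in C^0([0,1];\mathbb M_{\rm sym})$, $\beta\ge0$, and $W\in C^2([0,1])$ with $W'(0)\le1$. The conductivity is continuous and satisfies
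$$c(1+\theta^\mu)\le\kappa(\theta)\le C(1+\theta^\mu)\qquad\text{for }\theta\ge0.$$
We assume either $\mu>1$, as in [18], or $\mu\ge0$ together with $B=0$ and $\beta=0$. The second case includes Fourier's law.

*The data.* We take $f,\Lambda\in L^2(Q)$, $0\le G\in L^1(Q)$, $v_0,e_0\in L^2(\Omega)$, $z_0\in H^1(\Omega;[0,1])$ and $0\le\theta_0\in L^1(\Omega)$.

*Functions of measures.* We call a bounded measure on $\overline\Omega$ *diffuse* if it vanishes on $\mathscr H^{d-1}$-null sets. If $v\in BD$, then $Ev$ is diffuse [1].

In setting (B) we extend functions $a\in H^1(\Omega)$ to $\mathbb R^d$ by a fixed operator that is bounded in $L^2$ and in $H^1$. The non-Lebesgue points of $a$ form an $\mathscr H^s$-null set for every $s>d-2$ [10, §§4.7–4.8]. We always use the Lebesgue values of $a$. For diffuse $q$, the measure
$$H_0(a,q):=H_0\Big(a,\frac{dq}{d|q|}\Big)|q|$$
is then well defined. We use the same notation for other one-homogeneous integrands. Mollifying $a$ gives the product rule
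$$E(ay)=a\,Ey+y\odot\nabla a\qquad\text{for }a\in H^1\cap L^\infty,\ y\in BD\cap L^2.\tag{2.1}$$

### 2.2. Energetics and weak energy solutions

We write $g=\dot e-\Lambda$, $\dot p=Ev-g$ and $r=r(\alpha)$. The weighted plastic rate $r\dot p$ is defined as the distribution
$$q:=E(rv)-v\odot\nabla r-rg.\tag{2.2}$$
In setting (B) we simply have $q=\dot p$. The stored energy is
$$\mathcal E(e,z)=\int_\Omega\Big(\tfrac12\mathbb C(z)e:e+\tfrac12|\nabla z|^2+W(z)\Big),\qquad \mathcal E(t)=\mathcal E(e(t),z(t)).$$
The plastic work $\int_{Q_t}\sigma_D:\dot p$ is defined by formally testing (1.1b) with $v$:
$$\mathcal P(t):=\frac\rho2\big(\|v_0\|_2^2-\|v(t)\|_2^2\big)+\int_{Q_t}(\rho f\cdot v-\sigma:g).$$
The total dissipation is the measure on $\overline Q$ given by
$$\xi:=\big(\mathbb D(z)\dot e:\dot e+(1+\beta\theta)|\dot z|+|\dot z|^2+\varepsilon|\dot p|^2\big)\,dx\,dt+H_0(\alpha(t),q(t))\,dt .$$
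We abbreviate $\xi[0,t]=\xi(\overline\Omega\times[0,t])$. Terms with a vanishing coefficient are omitted.

**Definition 2.1.** Let $\varepsilon\ge0$. A quadruple $(v,e,z,\theta)$ is a *weak energy solution* if the following conditions hold.

**(a) Regularity and initial values.**

- $v\in L^1(0,T;L^{d'})$. Moreover $v\in L^\infty(0,T;L^2)$ if $\rho>0$, and $v\in L^2(0,T;V)$ if $\varepsilon>0$.
- $e\in H^1(0,T;L^2)$ and $e(0)=e_0$.
- $z\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, $z(0)=z_0$, $z\ge0$ and $\dot z\le0$.
- $0\le\theta\in L^\infty(0,T;L^1)\cap L^1(0,T;W^{1,1})$, $\kappa(\theta)\nabla\theta\in L^1(Q)$ and $\alpha\in L^2(0,T;H^1)$. If $\mu>1$, then $\theta\in L^2(Q)$.

**(b) Kinematics.** The distribution $\dot p$ is trace-free, $(rv)(t)\in BD$ for a.a. $t$, and $\int_0^T|q(t)|(\overline\Omega)\,dt<\infty$.

**(c) Momentum balance and yield condition.** Equation (1.1b) holds in $L^2(0,T;V^*)$ with $\rho v(0)=\rho v_0$, and $\sigma_D-\varepsilon\dot p\in K(z,\theta)$ a.e. in $Q$.

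**(d) Damage inequality.** For a.a. $t$ and all $0\le\zeta\in H^1\cap L^\infty$,
$$\int_\Omega\nabla z\cdot\nabla\zeta+\big(\dot z-1-\beta\theta+W'(z)+\tfrac12\mathbb C'(z)e:e\big)\zeta\le0 .$$

**(e) Energy identities.** For a.a. $t$,
$$\int_0^t\Big(H_0(\alpha,q)(\overline\Omega)+\varepsilon\|\dot p\|_2^2\Big)=\mathcal P(t),\tag{2.3}$$
$$\mathcal E(t)+\int_{Q_t}\big((1+\beta\theta)|\dot z|+|\dot z|^2\big)=\mathcal E(0)+\int_{Q_t}\mathbb C(z)e:\dot e .\tag{2.4}$$

**(f) Heat equation.** For all $\varphi\in C^1(\overline Q)$ vanishing near $t=T$,
$$\int_Q\big(\kappa(\theta)\nabla\theta\cdot\nabla\varphi-\theta\dot\varphi\big)=\int_\Omega\theta_0\varphi(0)+\int_Q(G-\theta B(z):\dot e)\varphi+\int_{\overline Q}\varphi\,d\xi .\tag{2.5}$$
Moreover, for all $\delta\in(0,1)$ and a.a. $t$,
$$\delta\int_{Q_t}\frac{\kappa(\theta)|\nabla\theta|^2}{(1+\theta)^{1+\delta}}\le\frac{\|1+\theta(t)\|_1}{1-\delta}+\int_{Q_t}|\theta B(z):\dot e| .\tag{2.6}$$

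Condition (b) implies that $q$ is trace-free. Identity (2.3) is the principle of maximum plastic work. Together with (c), it is equivalent to (1.1c) whenever $v\in L^2(0,T;V)$. For $\varepsilon=0$, Proposition 5.5 shows that it forces the absolutely continuous part of $q$ to be normal to $K(z,\theta)$ at $\sigma_D$, a.e. in $Q$.

Conditions (d) and (2.4) are the formulation of (1.1d) due to Heinemann and Kraus [13], with an energy identity in place of their inequality. Estimate (2.6) comes from formally testing (1.1e) with $(1+\theta)^{-\delta}$.

Adding (2.3) and (2.4) gives the mechanical energy balance
$$\frac\rho2\|v(t)\|_2^2+\mathcal E(t)+\xi[0,t]=\frac\rho2\|v_0\|_2^2+\mathcal E(0)+\int_{Q_t}\big(\rho f\cdot v+\sigma:\Lambda+\theta B(z):\dot e\big).\tag{2.7}$$
Combining it with (2.5) for $\varphi=\varphi(t)$ gives the total energy balance, for a.a. $t$:
$$\frac\rho2\|v(t)\|_2^2+\mathcal E(t)+\|\theta(t)\|_1=\frac\rho2\|v_0\|_2^2+\mathcal E(0)+\|\theta_0\|_1+\int_{Q_t}(\rho f\cdot v+\sigma:\Lambda+G).\tag{2.8}$$

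### 2.3. Main results

The assumptions of Section 2.1 are in force throughout.

**Theorem 2.2 (Existence).** *In both settings (B) and (P), a weak energy solution exists for $\varepsilon=0$, and also for every $\varepsilon>0$. If $\theta_0\ge\theta_*>0$, it can be chosen with $\theta\ge\theta_*\exp(-C_*\theta_*t)$, where $C_*$ depends only on $B$ and $\mathbb D$.*

**Theorem 2.3 (Vanishing plastic viscosity and inertia).** *Let $\varepsilon_n\to\varepsilon\ge0$ and $\rho_n\to\rho\ge0$, with $\rho>0$ in setting (P), and let $G_n\to G$ in $L^1(Q)$. Let $(v_n,e_n,z_n,\theta_n)$ be corresponding weak energy solutions. Then there are a subsequence and a weak energy solution $(v,e,z,\theta)$ for $(\varepsilon,\rho,G)$ such that, for every $t<T$,*
$$v_n\rightharpoonup v\ \text{in }L^1(0,t;L^{d'}),\qquad (e_n,z_n)\to(e,z)\ \text{in }H^1(0,t;L^2),\qquad\theta_n\to\theta\ \text{in }L^1(Q).$$
*Moreover, $\xi_n\overset*\rightharpoonup\xi$ as measures on $\overline\Omega\times[0,T)$.*

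For the last result we take the simplest case. Let $\Omega$ be the unit torus and
$$\rho=1,\quad\kappa\equiv1,\quad\mathbb C={\rm Id},\quad\varepsilon=\beta=0,\quad B=0,\quad W=0,\quad f=0,\quad\Lambda=0.$$
Let $K$ be the ball of radius $\sigma_y(\theta)$, where $\sigma_y$ is continuous and nonincreasing and $\sigma_\infty:=\inf\sigma_y>0$. The body starts at rest, under a uniform stress below yield. Precisely, $v_0=0$, $z_0=1$, and $\theta_0>0$ and $e_0\in\mathbb M_D$ are constants with
$$\sigma_\infty<|e_0|<\sigma_y\big(\theta_0+\tfrac12|e_0|^2\big).\tag{2.9}$$
So the initial stress would stay below yield even if all the stored energy were turned into uniform heat.

**Theorem 2.4 (Instability without Kelvin–Voigt viscosity).** *There are $c>0$, sequences $\nu_j\downarrow0$ and $t_j\downarrow0$, and smooth $G_j\ge0$ with $\|G_j\|_{L^1(Q)}\to0$, such that every weak energy solution with $\mathbb D=\nu_j{\rm Id}$ and $G=G_j$ satisfies*
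$$\|e_j(t)\|_2^2\le|e_0|^2-c\qquad\text{for }t\ge t_j .$$
*The solutions can be chosen to converge in distributions to a spatially constant limit with $v=0$ and $\sigma=e$. For a.a. $t$ this limit satisfies $|\sigma(t)|<|e_0|<\sigma_y(\theta(t))$, and yet it has acquired the plastic strain $e_0-e(t)\neq0$.*

## 3. Time discretization

In this section $\varepsilon>0$. Choose $C_*$ with $\mathbb D(z)A:A-\theta B(z):A\ge-C_*\theta^2$ for all $z$, $A$ and $\theta$. Let $\tau=T/N$ satisfy $2C_*\sqrt\tau\le1$, and let $f^k,\Lambda^k,G^k$ be the means of the data over $((k-1)\tau,k\tau)$. We write $\dot z^k=(z^k-z^{k-1})/\tau$, and similarly for $e$ and $v$.

Partition $\Omega$, up to a null set, into finitely many cells of diameter at most $\tau^2$. Let $\Pi$ be the operator that averages over each cell. For $z<0$ put $\mathbb C(z)=\mathbb C(0)$ and $W(z)=W(0)+W'(0)z$.

**Problem 3.1.** Start from $(v_0,e_0,z_0,\theta_0)$. Set $\hat\theta^1=0$, and $\hat\theta^k=\min\{\theta^{k-1},\tau^{-1/2}\}$ for $k\ge2$. At step $k$ solve the following three problems in turn.

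1. Let $z^k$ minimize, among all $z\in H^1$ with $z\le z^{k-1}$,
$$\mathcal E(e^{k-1},z)+\int_\Omega\Big((1+\beta\hat\theta^k)(z^{k-1}-z)+\frac{|z-z^{k-1}|^2}{2\tau}\Big).$$
Put $\alpha^k=(z^k,\log(1+\hat\theta^k))$. Below, $\mathbb C$, $\mathbb D$ and $B$ are evaluated at $z^k$.

2. With $\dot e=Ev+\Lambda^k-\dot p$, let $(v^k,\dot p^k)\in V\times L^2(\Omega;\mathbb M_D)$ minimize
$$\int_\Omega\frac\rho{2\tau}|v-v^{k-1}|^2-\rho f^k\cdot v+\tfrac12(\mathbb D+\tau\mathbb C)\dot e:\dot e+(\mathbb Ce^{k-1}-\hat\theta^kB):\dot e+H(\alpha^k,\dot p)+\frac\varepsilon2|\dot p|^2 .$$
Put $e^k=e^{k-1}+\tau\dot e^k$ and $\sigma^k=\mathbb D\dot e^k+\mathbb Ce^k-\hat\theta^kB$. Let $\xi^k$ be the density of the dissipation, computed with $\hat\theta^k$ and $\alpha^k$.

3. Let $\theta^k$ solve, with Neumann or periodic conditions,
$$\theta^k-\tau\operatorname{div}(\kappa(\theta^k)\nabla\theta^k)=\Pi b^k,\qquad b^k:=\theta^{k-1}+\tau\big(G^k+\xi^k-\hat\theta^kB:\dot e^k\big).$$

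We identify each discrete quantity with the function that takes its $k$-th value on $((k-1)\tau,k\tau]$.

**Proposition 3.2.** *Problem 3.1 has a solution, with $0\le z^k\le z^{k-1}$ and $\theta^k\ge0$. It satisfies (b), (c) and (d), with difference quotients for time derivatives, $\hat\theta$ in place of $\theta$, and $e^{k-1}$ in place of $e^k$ in (d). At every node $t$,*
$$\frac\rho2\|v(t)\|_2^2+\mathcal E(t)+(1-C\tau)\xi[0,t]\le\frac\rho2\|v_0\|_2^2+\mathcal E(0)+\int_{Q_t}\big(\rho f\cdot v+\sigma:\Lambda+\hat\theta B:\dot e\big),\tag{3.1}$$
$$\|\theta(t)\|_1=\|\theta_0\|_1+\xi[0,t]+\int_{Q_t}(G-\hat\theta B:\dot e),\tag{3.2}$$
$$\delta\int_{Q_t}\frac{\kappa(\theta)|\nabla\theta|^2}{(1+\theta)^{1+\delta}}\le\frac{\|1+\theta(t)\|_1}{1-\delta}+\int_{Q_t}|\hat\theta B:\dot e|\qquad(0<\delta<1).\tag{3.3}$$
*If $\theta_0\ge\theta_*$ and $\tau$ is small, then $\theta^k\ge\theta_*(1-C_*\theta_*\tau)^k$.*

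*Proof.* The first minimum is attained by the direct method. Since $W'(0)\le1$, replacing $z$ by $z^+$ strictly lowers the functional unless $z\ge0$. Hence $z^k\ge0$. Variations in the direction $-\zeta$ give (d). The variation in the direction $z^{k-1}-z^k$, the convexity of $\mathbb C$ and the bound on $W''$ give
$$\mathcal E(e^{k-1},z^k)+\tau\int_\Omega\big((1+\beta\hat\theta^k)|\dot z^k|+(1-C\tau)|\dot z^k|^2\big)\le\mathcal E(e^{k-1},z^{k-1}).$$

The second functional is convex, and it is coercive by Korn's inequality. Its optimality conditions are the discrete momentum balance and $\sigma^k_D-\varepsilon\dot p^k\in\partial H(\alpha^k,\dot p^k)$. Test the former with $\tau v^k$, and use
$$\sigma^k:\dot p^k=H(\alpha^k,\dot p^k)+\varepsilon|\dot p^k|^2,\qquad\tau\int_\Omega\mathbb Ce^k:\dot e^k\ge\mathcal E(e^k,z^k)-\mathcal E(e^{k-1},z^k).$$
Adding the damage estimate and summing over $k$ gives (3.1).

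We have $b^k\ge\theta^{k-1}-C_*\tau\min\{\theta^{k-1},\tau^{-1/2}\}^2$. The right-hand side is a nondecreasing function of $\theta^{k-1}$ that vanishes at $0$, so $b^k\ge0$. In terms of a primitive of $\kappa$, the third problem is a monotone semilinear equation with bounded datum. It has a solution $\theta^k\in H^1$ with values between $\min\Pi b^k$ and $\max\Pi b^k$. The lower bounds follow by induction, and integration over $\Omega$ gives (3.2).

Finally, let $\Psi(\theta)=(1+\theta)^{1-\delta}/(1-\delta)$ and test the third problem with $\Psi'(\theta^k)$. Concavity, Jensen's inequality and $0\le\Psi'\le1$ yield
$$\tau\delta\int_\Omega\frac{\kappa(\theta^k)|\nabla\theta^k|^2}{(1+\theta^k)^{1+\delta}}\le\int_\Omega\big(\Psi(\theta^k)-\Psi(b^k)\big)\le\int_\Omega\big(\Psi(\theta^k)-\Psi(\theta^{k-1})+\tau|\hat\theta^kB:\dot e^k|\big).$$
Summing gives (3.3). ∎

Since $\Pi$ is symmetric and $\|b^k\|_1=\|\theta^k\|_1$, the error due to averaging satisfies
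$$\Big|\int_\Omega(\Pi b^k-b^k)\varphi\Big|\le C\tau^2\|\varphi\|_{C^1}\|\theta^k\|_1 .\tag{3.4}$$

## 4. A priori estimates

We prove Theorems 2.2 and 2.3 together. An *approximating sequence* is one of the following:

- a sequence of discrete solutions with $\tau_n\downarrow0$, $\varepsilon_n=\varepsilon+\tau_n$ and $\rho_n=\rho$;
- a sequence of solutions as in Theorem 2.3, for which we set $\tau_n=0$ and $\hat\theta_n=\theta_n$.

In the second case (3.1)–(3.3) hold for a.a. $t$, by (2.5)–(2.7).

**Proposition 4.1.** *Along an approximating sequence, the following are bounded:*

- *$\sqrt{\rho_n}\,v_n$ in $L^\infty(0,T;L^2)$, $e_n$ and $z_n$ in $L^\infty(0,T;L^2)$ and $L^\infty(0,T;H^1)$ respectively, and $\xi_n(\overline Q)$;*
- *$\theta_n$ in $L^\infty(0,T;L^1)$, and $\theta_n,\hat\theta_n$ in $L^m(Q)$ for every $m<\mu+1+2/d$;*
- *$\kappa(\theta_n)\nabla\theta_n$ in $L^m(Q)$ for some $m>1$, and $\alpha_n$ in $L^2(0,T;H^1)$.*

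*Proof.* We omit $n$. Put $X(t)=1+\int_{Q_t}\hat\theta^2$ if $\mu>1$, and $X\equiv1$ otherwise.

*Step 1: energy estimates.* In (3.1) we use Young's inequality and take the supremum in time. This gives
$$\rho\|v(t)\|_2^2+\|e(t)\|_2^2+\|\nabla z(t)\|_2^2+\xi[0,t]+\int_{Q_t}|\sigma|^2\le CX(t).\tag{4.1}$$
Now add (3.1) and (3.2), so that the terms containing $B$ cancel. We have $\tau X\le C$, because $\hat\theta\le\tau^{-1/2}$ when $\tau>0$. Hence (4.1) and the Cauchy–Schwarz inequality give
$$\|\theta(t)\|_1\le CX(t)^{1/2}.\tag{4.2}$$

*Step 2: the bound on $X$.* Let $m=\mu+1-\delta$ and $F=(1+\theta)^{m/2}$. By (3.3), (4.1) and (4.2),
$$\int_{Q_t}|\nabla F|^2\le C_\delta X(t).$$
If $\mu>1$, choose $\delta$ so that $m>2$. The Poincaré inequality $\|F\|_2\le C\|\nabla F\|_2+C\|1+\theta\|_1^{m/2}$ gives
$$\|\theta\|_2^2\le C\|\nabla F\|_2^{4/m}+C\|1+\theta\|_1^2.$$
Therefore $X(t)\le CX(t)^{2/m}+C\int_0^tX$. In the discrete case the integral is a sum over the preceding nodes. Since $2/m<1$, Gronwall's lemma bounds $X(T)$.

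*Step 3: the temperature.* We argue as in [5, 11]. For all $\mu\ge0$ and $\delta\in(0,1)$, the left-hand side of (3.3) is now bounded. This bounds $\alpha$ in $L^2(0,T;H^1)$. The Gagliardo–Nirenberg inequality
$$\int_\Omega(1+\theta)^{m+2/d}\le C\|F\|_{H^1}^2\|1+\theta\|_1^{2/d}$$
gives the stated integrability of $\theta$. Finally,
$$\kappa(\theta)|\nabla\theta|\le C\Big(\frac{\kappa(\theta)|\nabla\theta|^2}{(1+\theta)^{1+\delta}}\Big)^{1/2}(1+\theta)^{(\mu+1+\delta)/2}.$$
For $\delta<2/d$ the last factor is bounded in a Lebesgue space with exponent greater than $2$. ∎

## 5. Lower semicontinuity and chain-rule inequalities

### 5.1. Lower semicontinuity of the plastic dissipation

The coefficients $\alpha_n$ will converge uniformly outside small sets. The plastic rates may concentrate on these sets, where flow can be cheaper. We therefore need test stresses that nearly vanish there. An ordinary cut-off would create a large divergence. Instead we switch off uniaxial stresses along entire lines.

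Let $c_s(A)$ be the infimum of $\sum\ell_i^s$ over all countable covers of $A\subset\mathbb R^d$ by open balls of radii $\ell_i$. For a finite measure $m\ge0$, Vitali's covering lemma gives
$$c_s\big(\{x:\ m(B_\ell(x))>\lambda\ell^s\text{ for some }\ell>0\}\big)\le5^s\,m(\mathbb R^d)/\lambda .\tag{5.1}$$
If $q$ is diffuse, the Borel–Cantelli argument gives
$$\sup\{|q|(A)+|A|^{1/2}:\ A\text{ Borel},\ c_{d-1}(A)\le\eta\}\to0\qquad\text{as }\eta\downarrow0 .\tag{5.2}$$
Also, $c_{d-1}(A)\le c_s(A)$ whenever $s\le d-1$ and $c_s(A)<1$.

Set $s_0=d-\frac32$ and $\mathcal N(a)=\|a\|_2^{1/2}\|a\|_{H^1}^{3/2}$.

**Lemma 5.1.** *For $a\in H^1(\Omega)$ and $\lambda>0$,*
$$c_{s_0}(\{x\in\overline\Omega:|a(x)|>\lambda\})\le C\lambda^{-2}\mathcal N(a).$$

*Proof.* Let $m=(\ell^{-3/2}|a|^2+\ell^{1/2}|\nabla a|^2)\,dx$ and $\ell_j=2^{-j}\ell$. At a Lebesgue point $x$, Poincaré's inequality gives
$$|a(x)|\le C\Big(\ell^{-d}\int_{B_\ell(x)}|a|^2\Big)^{1/2}+C\sum_{j\ge0}\Big(\ell_j^{2-d}\int_{B_{\ell_j}(x)}|\nabla a|^2\Big)^{1/2}.$$
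If $m(B_{\ell_j}(x))\le M\ell_j^{s_0}$ for all $j$, the right-hand side is at most $C\sqrt M\sum_j2^{-j/4}$. Apply (5.1) with $M$ a small multiple of $\lambda^2$, and take $\ell=\|a\|_2/\|a\|_{H^1}$. ∎

By (5.2), it follows that $a\mapsto H_0(a,q)(\overline\Omega)$ is continuous on $H^1$ for each diffuse $q$.

**Lemma 5.2.** *For every $\eta\in(0,1)$ there is $\delta>0$ with the following property. If $c_{s_0}(A)<\delta$, there are Borel maps $\psi:\mathbb R^d\to[0,1]$ and $\mathbb L:\mathbb R^d\to{\rm Lin}(\mathbb M_{\rm sym})$ such that:*

1. *$\psi=0$ on $A$, and $c_{d-1}(\{\psi\ne1\})\le\eta$;*
2. *$|\mathbb L-\psi\,{\rm Id}|\le\eta$ everywhere;*
3. *$\big|\int\mathbb LS:dEv\big|\le C(d)\|\nabla S\|_\infty\|v\|_{L^1}$ for all $S\in C^1_c(\mathbb R^d;\mathbb M_{\rm sym})$ and $v\in BD(\mathbb R^d)$.*

*Proof.* We combine the slicing structure of $BD$ (see [1, 7]) with De Giorgi's averaging trick.

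*Step 1: one cut-off.* Let $d\omega$ be the uniform probability measure on the unit sphere. The map $S\mapsto\int(S\omega\cdot\omega)\,\omega\otimes\omega\,d\omega$ is positive definite on $\mathbb M_{\rm sym}$. Inverting it, we find a continuous matrix function $M(\omega)$ with
$$S=\int(M(\omega):S)\,\omega\otimes\omega\,d\omega\qquad\text{for all }S.$$
For an open set $U$, let $\chi_U(x,\omega)=1$ if the line $x+\mathbb R\omega$ misses $U$, and $\chi_U(x,\omega)=0$ otherwise. Define
$$\mathbb L_U(x)S=\int\chi_U(x,\omega)\,(M(\omega):S)\,\omega\otimes\omega\,d\omega .$$
Then $|\mathbb L_U|\le C(d)$, and $\mathbb L_U=0$ on $U$.

If $\chi$ is smooth and constant in the direction $\omega$, then
$$\int\chi\varphi\,d(Ev\,\omega\cdot\omega)=-\int\chi\,(v\cdot\omega)\,\partial_\omega\varphi\,dx\qquad\text{for }\varphi\in C^1_c .$$
The function $\chi_U(\cdot,\omega)$ is the indicator of a closed cylinder. It is thus a bounded pointwise limit of such functions $\chi$, and it satisfies the same identity. Integrating in $\omega$ shows that $\mathbb L_U$ has property 3.

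*Step 2: the transition region.* Let $0<s<s'\le d-1$ and $c_s(A)<\delta\le1$. Cover $A$ by $U=\bigcup B_{\ell_i}(x_i)$ with $\sum\ell_i^s<\delta$. Let $m$ be the measure with mass $\ell_i^s$ at each $x_i$. The lines through $x$ that meet the $i$-th ball have probability at most $C\min\{1,\ell_i/|x-x_i|\}^{d-1}$. Hence
$$|\mathbb L_U(x)-{\rm Id}|\le C\int|x-y|^{-s}\,dm(y).$$
If $m(B_\ell(x))\le\sqrt\delta\,\ell^{s'}$ for all $\ell$, summation over dyadic annuli bounds this integral by $C(s,s')\sqrt\delta$. By (5.1) there is therefore a set $A^+\supset U$ such that
$$c_{s'}(A^+)\le C\sqrt\delta,\qquad|\mathbb L_U-{\rm Id}|\le C\sqrt\delta\ \text{ outside }A^+ .$$

*Step 3: averaging.* Fix $N$ and exponents $s_0<s_1<\dots<s_N=d-1$. Starting from $A_0=A$, apply Step 2 to $A_{j-1}$ with the exponents $(s_{j-1},s_j)$, and put $A_j=A_{j-1}^+$. This gives
$$A\subset U_1\subset A_1\subset\dots\subset U_N\subset A_N.$$
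Set
$$\mathbb L=\frac1N\sum_j\mathbb L_{U_j},\qquad\psi=\frac1N\sum_j\mathbf 1_{\mathbb R^d\setminus U_j}.$$
Each point lies in at most one of the sets $A_j\setminus U_j$. Therefore $|\mathbb L-\psi\,{\rm Id}|\le C(d)/N+o(1)$ as $\delta\downarrow0$. Moreover $\{\psi\ne1\}\subset A_N$ and $c_{d-1}(A_N)=o(1)$. Choose first $N$ and then $\delta$. ∎

**Lemma 5.3.** *Let $h(x,a,A)$ be continuous on $\overline\Omega\times\mathbb R^2\times\mathbb M_{\rm sym}$, convex and positively one-homogeneous in $A$, with $0\le h\le C|A|$. Let $a_n,a\in H^1$ with $\mathcal N(a_n-a)\to0$. Let $v_n\to v$ in $L^1$ with $(v_n)$ bounded in $BD$, and let $g_n\rightharpoonup g$ in $L^2$. Then $q_n=Ev_n-g_n$ and $q=Ev-g$ satisfy*
$$h(\cdot,a,q)(\overline\Omega)\le\liminf_n h(\cdot,a_n,q_n)(\overline\Omega).$$

*Proof.* The periodic case reduces to the Euclidean one: split $h$ by a partition of unity, and multiply $v_n$ by a cut-off equal to $1$ near the support of each piece.

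Fix $\eta$, and take $\delta$ from Lemma 5.2. Using Lemma 5.1, we choose in turn:

- $L$ with $c_{s_0}(\{|a|>L\})<\delta/3$;
- $\lambda<1$ with $|h(x,b,A)-h(x,b',A)|\le\eta|A|$ whenever $|b|,|b'|\le L+1$ and $|b-b'|\le2\lambda$;
- a smooth function $\bar a$ with $c_{s_0}(\{|\bar a-a|>\lambda\})<\delta/3$.

For large $n$ we also have $c_{s_0}(\{|a_n-a|>\lambda\})<\delta/3$. Let $A_n$ be the union of these three sets and of the non-Lebesgue points. Outside $A_n$, both $h(x,a,\cdot)$ and $h(x,a_n,\cdot)$ differ from $h(x,\bar a,\cdot)$ by at most $\eta|\cdot|$. Let $\psi_n$ and $\mathbb L_n$ be associated with $A_n$ by Lemma 5.2.

The integrand $h(x,\bar a(x),A)$ is continuous. Apply Lusin's theorem to $dq/d|q|$, and glue subgradients by a partition of unity. This gives $S\in C^1_c$, independent of $n$, with $|S|\le C$ and
$$S(x):A\le h(x,\bar a(x),A)+\eta|A|,\qquad\int S:dq\ge h(\cdot,\bar a,q)(\overline\Omega)-\eta .$$
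Since $h\ge0$ and $\psi_n=0$ on $A_n$,
$$h(\cdot,a_n,q_n)(\overline\Omega)\ge\int\psi_nS:dq_n-C\eta\ge\int\mathbb L_nS:dq_n-C\eta .$$
The last integral equals
$$\int\mathbb L_nS:dE(v_n-v)-\int\mathbb L_nS:(g_n-g)\,dx+\int\mathbb L_nS:dq .$$
The first term tends to zero by property 3.

In the other two terms we replace $\mathbb L_n$ by ${\rm Id}$. By properties 1 and 2 and by (5.2), the error tends to zero with $\eta$, uniformly in $n$. The second term then tends to zero, and the third is at least $h(\cdot,\bar a,q)(\overline\Omega)-\eta$. Finally, $A_n\subset\{\psi_n\ne1\}$, so replacing $\bar a$ by $a$ causes an error of the same kind. Let $n\to\infty$ and then $\eta\downarrow0$. ∎

Since $v_n$ and $g_n$ will converge only weakly in time, Lemma 5.3 cannot be applied at each instant. We use a convexity argument in the spirit of [2]. Let $Y=L^{d'}(\Omega)\times L^2(\Omega)$.

**Proposition 5.4.** *Let $h$ be as in Lemma 5.3, but jointly continuous also in $t\in[0,T]$. Let $\alpha_n\to\alpha$ in $L^2(Q)$, with $(\alpha_n)$ bounded in $L^2(0,T;H^1)$. Let $y_n=(v_n,g_n)\rightharpoonup y=(v,g)$ in $L^1(0,T;Y)$, with $\int_0^T|Ev_n|(\overline\Omega)\,dt\le C$. Then $\int_0^T|Ev|(\overline\Omega)\,dt<\infty$, and*
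$$\int_0^Th(\cdot,t,\alpha,Ev-g)(\overline\Omega)\,dt\le\liminf_n\int_0^Th(\cdot,t,\alpha_n,Ev_n-g_n)(\overline\Omega)\,dt .$$

*Proof.* By Hölder's inequality, $\int_0^T\mathcal N(\alpha_n-\alpha)\,dt\to0$. Pass to a subsequence that realizes the lower limit and satisfies $\mathcal N(\alpha_n(t)-\alpha(t))\to0$ for a.a. $t$. For $\eta>0$ put
$$F_t(a,y)=h(\cdot,t,a,Ev-g)(\overline\Omega)+\eta|Ev-g|(\overline\Omega),$$
with $F_t=+\infty$ if $v\notin BD$. By Lemma 5.3 and the compact embedding of $BD$ into $L^1$, this functional is sequentially lower semicontinuous for $\mathcal N$-convergence of $a$ and weak convergence of $y$. It is also lower semicontinuous, hence Borel, on $[0,T]\times H^1\times Y$.

Fix $t$ as above. The functional $F_t(\alpha(t),\cdot)$ is sublinear and lower semicontinuous, so it is the supremum of its linear minorants $l\in Y^*$. For each such $l$,
$$l\le F_t(\alpha_n(t),\cdot)+\eta\|\cdot\|_Y\qquad\text{for all large }n .$$
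Otherwise, unit vectors violating this inequality would have a weak cluster point $y'$ with $l(y')\ge F_t(\alpha(t),y')+\eta$, which is impossible.

By Mazur's lemma, suitable convex combinations $\sum_{n\ge k}c_{kn}y_n(t)$ converge to $y(t)$ for a.a. $t$. Taking the supremum over $l$, we obtain
$$F_t(\alpha(t),y(t))\le\liminf_k\sum_{n\ge k}c_{kn}\big(F_t(\alpha_n(t),y_n(t))+\eta\|y_n(t)\|_Y\big).$$
Integrate, apply Fatou's lemma, and let $\eta\downarrow0$. ∎

### 5.2. Chain-rule inequalities

Let $q=q^{ac}+q^s$ be the Lebesgue decomposition of a diffuse measure. For $a\in H^1$ and a field $\Sigma$ with $\Sigma\in K_0(a)$ a.e., set
$$\Phi(\Sigma,a,q)=\int_\Omega\Sigma:q^{ac}\,dx+H_0(a,q^s)(\overline\Omega)\le H_0(a,q)(\overline\Omega).$$
Let $k_\ell=\ell^{-d}k(\cdot/\ell)$, where $0\le k\in C_c^\infty$ has unit mass. Then
$$\limsup_{\ell\downarrow0}\int_\Omega\Sigma:(k_\ell*q)\,dx\le\Phi(\Sigma,a,q).\tag{5.3}$$
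Indeed, $k_\ell*q^{ac}\to q^{ac}$ in $L^1$. The singular part contributes at most
$$\iint k_\ell(x-y)\,H_0\Big(a(x),\frac{dq}{d|q|}(y)\Big)\,dx\,d|q^s|(y),$$
and $|q^s|$-almost every $y$ is a Lebesgue point of $a$.

**Proposition 5.5.** *If (a)–(c) hold, then the inequality $\ge$ holds in (2.3) for a.a. $t$. More precisely, for $\varepsilon=0$ write $\sigma_D=r\Sigma$ with $\Sigma\in K_0(\alpha)$. Then*
$$\mathcal P(t)\le\int_0^t\Phi(\Sigma,\alpha,q)\qquad\text{for a.a. }t .$$

*Proof.* If $\varepsilon>0$, test the momentum balance with $v$ and use the yield condition. Now let $\varepsilon=0$. When $\rho>0$, the momentum balance makes $v$ weakly continuous with values in $L^2$.

*Setting (P).* Take $k$ even, and test with $k_\ell*v$. Convolution with $k_\ell$ is a symmetric bounded operator from $V^*$ to $V$, so the inertial term is the derivative of $\frac\rho2\int v\cdot(k_\ell*v)$. Since $\dot p$ is trace-free, we find
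$$\mathcal P(t)=\lim_{\ell\downarrow0}\int_{Q_t}\Sigma:r\,(k_\ell*\dot p).$$
For $r\in L^1(0,T;H^1)$ and $v\in L^\infty(0,T;L^2)$, the commutator lemma [9, Lemma II.1] states that
$$r\,\partial_j(k_\ell*v)-k_\ell*\big(\partial_j(rv)-v\,\partial_jr\big)\to0\qquad\text{in }L^1(Q).$$
By (2.2), it follows that $r(k_\ell*\dot p)-k_\ell*q\to0$ in $L^1(Q)$. We conclude by (5.3) and Fatou's lemma, with the majorant $C|q(t)|(\overline\Omega)$.

*Setting (B).* We adapt the stress–strain duality of [14, 12]. Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $(\varphi_i)$ near $\overline\Omega$ and kernels $k^i$, supported in suitable cones, such that
$$\sum_ik^i_\ell*(\varphi_iv(t))\in C_c^\infty(\Omega)\qquad\text{for small }\ell .$$
Suppose that $v(t)\in L^m$ with $1<m\le2$, and that $S$ and $\operatorname{div}S$ belong to $L^{m'}(\Omega)$, where $m'$ is the conjugate exponent. Integrate by parts against the function above, and use $\sum\nabla\varphi_i=0$ and $\operatorname{tr}q=0$. This gives
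$$-\int_\Omega\big(\operatorname{div}S\cdot v(t)+S:g(t)\big)=\lim_{\ell\downarrow0}\sum_i\int_\Omega S_D:k_\ell^i*(\varphi_iq(t)).\tag{5.4}$$

If $\rho=0$, then $\operatorname{div}\sigma(t)=0$ and $\sigma_D(t)\in L^\infty$. Hence $\nabla\operatorname{tr}\sigma(t)\in W^{-1,d}$, and Nečas' lemma gives $\sigma(t)\in L^d$. Apply (5.4) with $S=\sigma(t)$ and $m=d'$, use (5.3), and integrate in time.

If $\rho>0$, let $\sigma^h(t)$ and $f^h(t)$ be the means over $(t,t+h)$. Then
$$\operatorname{div}\sigma^h(t)=\frac\rho h\big(v(t+h)-v(t)\big)-\rho f^h(t)\in L^2 .$$
Apply (5.4) with $S=\sigma^h(t)$ and $m=2$. By (5.3), Fatou's lemma and the inequality $2(x-y)\cdot y\le|x|^2-|y|^2$,
$$\frac\rho{2h}\big(\|v(t)\|_2^2-\|v(t+h)\|_2^2\big)+\int_\Omega(\rho f^h\cdot v-\sigma^h:g)(t)\le\frac1h\int_t^{t+h}\Phi(\sigma_D(s),\alpha(s),q(t))\,ds .$$
The right-hand side is at most $C|q(t)|(\overline\Omega)$. By Lemma 5.1, $\Phi(\cdot,\cdot,q(t))$ is continuous on admissible pairs in $L^2\times H^1$. The right-hand side therefore tends to $\Phi(\sigma_D(t),\alpha(t),q(t))$ at every Lebesgue point of $(\sigma,\alpha)$.

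Integrate from $0$ to a Lebesgue point of $\|v\|_2^2$, and let $h\downarrow0$. Since $\liminf_h\frac1h\int_0^h\|v\|_2^2\ge\|v_0\|_2^2$, the claim follows. ∎

For damage we use difference quotients, as Larsen, Ortner and Süli do in [16].

**Lemma 5.6.** *If (a) and (d) hold, then the inequality $\ge$ holds in (2.4) for a.a. $t$.*

*Proof.* The functional $\mathcal E_0=\mathcal E-\int W(z)$ is separately convex in $e$ and $z$. Use this and (d) with $\zeta=z(t)-z(t+h)\ge0$ to get
$$\mathcal E_0(t+h)-\mathcal E_0(t)\ge\int_\Omega\mathbb C(z(t+h))e(t):\big(e(t+h)-e(t)\big)+\int_\Omega\big(\dot z-1-\beta\theta+W'(z)\big)(t)\,\zeta .$$
Divide by $h$ and integrate from $0$ to a Lebesgue point of $\mathcal E_0$. The difference quotients of $e$ and $z$ converge strongly in $L^2$, and $\liminf_h\frac1h\int_0^h\mathcal E_0\ge\mathcal E_0(0)$. The ordinary chain rule for $W(z)$ completes the proof. ∎

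## 6. Proofs of Theorems 2.2 and 2.3

Consider an approximating sequence. Subsequences are not relabeled.

*Step 1: compactness, and conditions (a), (c), (d).* The heat equation, Proposition 4.1 and (3.4) bound the variation of $\theta_n$ with values in $C^1(\overline\Omega)^*$. Moreover, $(\theta_n)$ is bounded in $L^1(0,T;W^{1,1})$. By the Aubin–Lions–Simon theorem [22], $\theta_n\to\theta$ in $L^1(Q)$. Consequently
$$\theta_n,\hat\theta_n\to\theta\ \text{ in }L^m(Q)\ \text{ for }m<\mu+1+2/d,\qquad\kappa(\theta_n)\nabla\theta_n\rightharpoonup\kappa(\theta)\nabla\theta\ \text{ in }L^1(Q).$$
The second limit is identified by writing the flux as the gradient of $\int_0^{\theta_n}\kappa$. If $\mu>1$, the exponent $m=2$ is allowed.

Next, $(\dot e_n,\dot z_n)\rightharpoonup(\dot e,\dot z)$ in $L^2(Q)$. For every $t$ we have $e_n(t)\rightharpoonup e(t)$ in $L^2$ and $z_n(t)\rightharpoonup z(t)$ in $H^1$. Thus $\alpha_n\to\alpha$ in $L^2(Q)$ and a.e., and $\sigma_n\rightharpoonup\sigma$ in $L^2(Q)$. For the velocities we distinguish three cases.

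- If $\rho>0$, then $v_n\overset*\rightharpoonup v$ in $L^\infty(0,T;L^2)$. The momentum balance gives $v_n(t)\rightharpoonup v(t)$ in $L^2$ for all $t$. Put $I_n=\emptyset$.
- If $\varepsilon>0$, then $v_n\rightharpoonup v$ in $L^2(0,T;V)$ by Korn's inequality. Again put $I_n=\emptyset$.
- If $\rho=\varepsilon=0$, we are in setting (B). Since $\|v_n\|_{d'}\le C|Ev_n|(\overline\Omega)$, these norms are bounded in $L^1(0,T)$. By the biting lemma there are sets $I_n\subset(0,T)$ with $|I_n|\to0$ such that $\mathbf 1_{I_n^c}\|v_n\|_{d'}$ is equi-integrable. Let $v$ be a weak limit of $\mathbf 1_{I_n^c}v_n$ in $L^1(0,T;L^{d'})$.

In every case $\mathbf 1_{I_n^c}(v_n,g_n)\rightharpoonup(v,g)$ in $L^1(0,T;Y)$. In particular $\dot p$ is trace-free.

The momentum balance passes to the limit; for $\rho=0$ we use that $\rho_nv_n\to0$ in $L^2(Q)$. The yield condition says that
$$\int_Q(\sigma_n-\varepsilon_n\dot p_n):A\le\int_QH(\alpha_n,A)\qquad\text{for all }A\in L^\infty(Q;\mathbb M_D).$$
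It passes to the limit because $\varepsilon_n\dot p_n\rightharpoonup\varepsilon\dot p$ in $L^2(Q)$. So does (d), after integration against a nonnegative function of time. Indeed $\mathbb C'\ge0$, so its quadratic term is weakly lower semicontinuous.

*Step 2: condition (b) and the plastic dissipation.* We claim that (b) holds and that, for every $0\le\varphi\in C(\overline Q)$,
$$\int_0^T\!\!\int\varphi\,dH_0(\alpha,q)\,dt\le\liminf_n\int_{I_n^c}\!\int\varphi\,dH_0(\alpha_n,q_n)\,dt .\tag{6.1}$$
In setting (B) this is Proposition 5.4.

Consider setting (P), and put $r_n=r(\alpha_n)$. The products $v_n\odot\nabla r_n$ are bounded in $L^1(Q)$. By (2.2), $\int_0^T|E(r_nv_n)|(\Omega)\,dt$ is bounded. Since $r_nv_n\rightharpoonup rv$ in $L^2(Q)$, Proposition 5.4 gives (b).

For $j\in\mathbb N$ define
$$\chi_j(r)=\min\{1,jr\},\qquad\zeta_j(r)=\min\{1,(jr-1)^+\}.$$
The function $\chi_j(r)/r=\min\{j,1/r\}$ is Lipschitz, so (2.1) gives
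$$E(\chi_j(r)v)=\frac{\chi_j(r)}r\,q+\chi_j(r)g+v\odot\nabla\chi_j(r).$$
On $\{r>1/j\}$ this reads $r\,(E(\chi_j(r)v)-g)=q$. Therefore
$$\zeta_j(r)\,H\big(\alpha,E(\chi_j(r)v)-g\big)=\zeta_j(r)\,H_0(\alpha,q).$$
Both identities also hold with the index $n$. Apply Proposition 5.4 to $(\chi_j(r_n)v_n,g_n)$ with $h=\varphi\,\zeta_j(r)H$. This gives (6.1) with the additional factor $\zeta_j(r)$ on the left.

To let $j\to\infty$, we must check that $q(t)$ does not charge $\{r=0\}$. By (2.1),
$$\zeta_j(r)\,q=E(\zeta_j(r)rv)-rv\odot\nabla\zeta_j(r)-\zeta_j(r)(v\odot\nabla r+rg).$$
We have $|r\nabla\zeta_j(r)|\le2|\nabla r|\mathbf 1_{\{0<r\le2/j\}}$, and $\nabla r=0$ a.e. on $\{r=0\}$. So the right-hand side tends to $q$ in distributions, while the left-hand side tends to $\mathbf 1_{\{r>0\}}q$. This proves (6.1).

The other parts of $\xi$ are convergent or weakly lower semicontinuous by Step 1. Hence
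$$\int\varphi\,d\xi\le\liminf_n\int\varphi\,d\xi_n\qquad\text{for all }0\le\varphi\in C(\overline Q).\tag{6.2}$$

*Step 3: the energy identities.* Let $\mathcal L(t)$ and $\mathcal R(t)$ be the left- and right-hand sides of (2.7) for the limit. Let $\mathcal L_n(t)$ be the left-hand side for the $n$-th approximation. By Step 1, the right-hand side of (3.1) tends to $\mathcal R(t)$; in the discrete case we use the first node not smaller than $t$. For a.a. $t$ we get
$$\mathcal L(t)\le\liminf_n\mathcal L_n(t)\le\limsup_n\mathcal L_n(t)\le\mathcal R(t)\le\mathcal L(t).$$
The first inequality follows from Step 1 and (6.2). The last is the sum of the inequalities of Proposition 5.5 and Lemma 5.6, which apply because (a)–(d) are established. Both must then be equalities, and this proves (e).

Since each term of $\mathcal L_n(t)$ is lower semicontinuous, each term converges. This has three consequences.

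- We have $(\dot e_n,\dot z_n)\to(\dot e,\dot z)$ strongly in $L^2(Q_t)$ for every $t<T$.
- By (6.1), $\int_{I_n\cap(0,t)}|q_n|(\overline\Omega)\to0$. Hence $v_n\rightharpoonup v$ in $L^1(0,t;L^{d'})$.
- We have $\xi_n[0,t]\to\xi[0,t]$ for a.a. $t$. Every weak* cluster point of $(\xi_n)$ dominates $\xi$ by (6.2), so it equals $\xi$ on $\overline\Omega\times[0,T)$.

*Step 4: the heat equation.* Every term of (2.5) now passes to the limit. In the discrete case we first sum by parts in time; by (3.4), the total averaging error is $O(\tau_n)$. Estimate (2.6) follows from (3.3) by weak lower semicontinuity and the strong convergence of $\dot e_n$. The lower bound on $\theta$ in Theorem 2.2 follows from Proposition 3.2. This completes the proofs of Theorems 2.2 and 2.3. ∎

## 7. Proof of Theorem 2.4

The idea is that very little heat is needed to make most material points hot at *some* instant. Without viscosity, one instant is enough to relax the stress. By (2.9) we can fix $M$ with $\gamma:=|e_0|-\sigma_y(M)>0$.

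*Step 1: a heat source on a Cantor-type graph.* Let $b_j(x)$ be the binary digits of $x\in(0,1)$, and put
$$\mathsf t(x)=\tfrac13+\sum_{j\ge1}4^{-j}b_j(x).$$
Let $m$ be the image of Lebesgue measure under $x\mapsto(x,\mathsf t(x))$. Let $U=\Gamma*m$, where $\Gamma$ is the one-dimensional heat kernel, extended by zero to $t\le0$. By Fatou's lemma, $U$ is lower semicontinuous.

Suppose that $b_j(x)=1$. Consider the points $y$ that share their first $j-1$ digits with $x$ and have $b_j(y)=0$. They form an interval of length $2^{-j}$, on which
$$|x-y|\le2^{1-j},\qquad\tfrac23\,4^{-j}\le\mathsf t(x)-\mathsf t(y)\le\tfrac43\,4^{-j}.$$
This interval contributes at least a fixed positive amount to $U(x,\mathsf t(x))$. Different values of $j$ give disjoint intervals. Hence $U(x,\mathsf t(x))=+\infty$ for a.a. $x$.

Fix $\eta>0$. The open set $\{\eta U>M\}$ contains almost every point of the graph. It therefore contains finitely many closed rectangles $J_i\times T_i\subset(0,1)^2$ of positive area, with disjoint $J_i$ and $\sum|J_i|>\frac12$.

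Mollify $\eta m$ on a small scale and make it $1$-periodic in $x$. We obtain a smooth $G^\eta\ge0$, supported in $0<t<1$ and of mass $\eta$ per period. Its heat potential $\Theta$ satisfies $\Theta\ge M$ on each rectangle. Finally, choose $\varphi_i\in C_c^\infty(\operatorname{int}J_i;[0,1])$ with $\sum\int\varphi_i=\frac12$, and extend these functions periodically.

*Step 2: rescaling.* For a large integer $n$, take
$$G(x,t)=n^2G^\eta(nx_1,n^2t),\qquad\mathbb D=\nu\,{\rm Id},\qquad\nu=n^{-4}.$$
Then $\|G\|_{L^1(Q)}=\eta$. Consider any weak energy solution, with $r\equiv1$. By (2.4) we have $z\equiv1$, and (2.7) gives
$$\|v(t)\|_2^2+\|e(t)\|_2^2+2\nu\int_{Q_t}|\dot e|^2+2\sigma_\infty\int_0^t|\dot p|(\Omega)\le|e_0|^2 .\tag{7.1}$$

Since $\xi\ge0$, testing (2.5) with nonnegative solutions of the backward heat equation with a source gives $\theta(x,t)\ge\Theta(nx_1,n^2t)$. Therefore $|\sigma_D|\le\sigma_y(M)$ on the support of $\varphi_{i,n}(x):=\varphi_i(nx_1)$, for a.a. $t\in n^{-2}T_i$.

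Put $A=e_0/|e_0|$. Using $\sigma=e+\nu\dot e$ and $\dot e=Ev-\dot p$, we find for these $t$ that
$$\gamma\int_0^1\varphi_i\le\int_\Omega\varphi_{i,n}A:(e_0-\sigma(t))\le\nu\|\dot e(t)\|_2+\int_0^{n^{-2}}\!\Big(\int\varphi_{i,n}\,d|\dot p|+\|\nabla\varphi_{i,n}\|_\infty\|v\|_2\Big).$$
Average over $t\in n^{-2}T_i$, sum over $i$, and use (7.1). This gives
$$\frac\gamma2\le C_\eta\Big(n\sqrt\nu+\frac1n\Big)+\int_0^{n^{-2}}|\dot p|(\Omega).$$
For $n=n(\eta)$ large enough, the last integral is at least $\gamma/4$. By (7.1),
$$\|e(t)\|_2^2\le|e_0|^2-\tfrac12\sigma_\infty\gamma\qquad\text{for }t\ge n^{-2}.$$
Taking $\eta=1/j$ and $n=n_j\uparrow\infty$ proves the first assertion.

*Step 3: the limit.* Theorem 2.2, applied on the torus of side $1/n_j$, provides $1/n_j$-periodic solutions. By (2.8), a subsequence converges in distributions, and by periodicity the limit is constant in space.

The mean of $v_j$ vanishes, so $v=0$. By (7.1), $\nu_j\dot e_j\to0$ in $L^2(Q)$, so $\sigma=e$. By (2.8), $\theta\le\theta_0+\frac12|e_0|^2$. Together with (2.9) and Step 2, this gives $|\sigma(t)|<|e_0|<\sigma_y(\theta(t))$ for a.a. $t$. Finally, integrating (1.1a) shows that $\int_0^t\dot p_j$ converges to $e_0-e(t)\ne0$. ∎

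## References

[1] L. Ambrosio, A. Coscia, G. Dal Maso, Fine properties of functions with bounded deformation, *Arch. Rational Mech. Anal.* 139 (1997).

[2] E. J. Balder, Necessary and sufficient conditions for $L_1$-strong-weak lower semicontinuity of integral functionals, *Nonlinear Anal.* 11 (1987).

[3] S. Bartels, T. Roubíček, Thermoviscoplasticity at small strains, *ZAMM* 88 (2008).

[4] S. Bartels, T. Roubíček, Thermo-visco-elasticity with rate-independent plasticity in isotropic materials undergoing thermal expansion, *ESAIM: M2AN* 45 (2011).

[5] L. Boccardo, T. Gallouët, Non-linear elliptic and parabolic equations involving measure data, *J. Funct. Anal.* 87 (1989).

[6] V. Crismale, G. Orlando, A Reshetnyak-type lower semicontinuity result for linearised elasto-plasticity coupled with damage in $W^{1,n}$, arXiv:1707.03801.

[7] V. Crismale, G. Orlando, A lower semicontinuity result for linearised elasto-plasticity coupled with damage in $W^{1,\gamma}$, $\gamma>1$, arXiv:1909.09615.

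[8] E. Davoli, T. Roubíček, U. Stefanelli, Dynamic perfect plasticity and damage in viscoelastic solids, arXiv:1904.02083.

[9] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989).

[10] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[11] E. Feireisl, H. Petzeltová, E. Rocca, Existence of solutions to a phase transition model with microscopic movements, *Math. Methods Appl. Sci.* 32 (2009).

[12] G. A. Francfort, A. Giacomini, Small-strain heterogeneous elastoplasticity revisited, *Comm. Pure Appl. Math.* 65 (2012).

[13] C. Heinemann, C. Kraus, Existence of weak solutions for Cahn–Hilliard systems coupled with elasticity and damage, *Adv. Math. Sci. Appl.* 21 (2011).

[14] R. Kohn, R. Temam, Dual spaces of stresses and strains, with applications to Hencky plasticity, *Appl. Math. Optim.* 10 (1983).

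[15] P. Krejčí, J. Sprekels, Temperature-dependent hysteresis in one-dimensional thermovisco-elastoplasticity, *Appl. Math.* 43 (1998).

[16] C. J. Larsen, C. Ortner, E. Süli, Existence of solutions to a regularized model of dynamic fracture, *Math. Models Methods Appl. Sci.* 20 (2010).

[17] S. Owczarek, Dynamic Prandtl–Reuss thermoplasticity with degenerating yield constraints, arXiv:2611.15719.

[18] R. Rossi, Existence results for a coupled viscoplastic-damage model in thermoviscoelasticity, arXiv:1701.00139.

[19] R. Rossi, From visco to perfect plasticity in thermoviscoelastic materials, arXiv:1609.07232.

[20] T. Roubíček, Thermodynamics of rate-independent processes in viscous solids at small strains, *SIAM J. Math. Anal.* 42 (2010).

[21] T. Roubíček, Thermodynamics of perfect plasticity, *Discrete Contin. Dyn. Syst. Ser. S* 6 (2013).

[22] J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987).

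[23] R. Temam, *Mathematical Problems in Plasticity*, Gauthier-Villars, 1985.
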